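# On the linear stability of the three-dimensional Sedov–Taylor blast wave under non-radial perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Sedov–Taylor blast wave for the 3-D full Euler system under perturbations without spherical symmetry. For every adiabatic exponent $1<\gamma\le 7$ we prove that the linearized free boundary problem has at most finitely many non-decaying modes. Up to finitely many modes, perturbations decay relative to the blast wave like $R^{-\varepsilon}$, where $R$ is the shock radius and $\varepsilon<1/\gamma$ is arbitrary. In particular, short corrugations of the front are always stable. For $\gamma$ close to $7$ we prove that no exceptional mode exists, so that the blast wave is linearly asymptotically stable. Both results extend to power-law ambient media, including a monatomic gas in a medium close to a stellar wind. The proof separates the sound waves from the vorticity and entropy produced at the shock, and estimates the former by two multipliers and a trace inequality on the front.

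## §1. Introduction

This paper deals with the stability of the spherical shock produced by a point explosion in a cold ideal gas. The self-similar solution of Sedov, Taylor and von Neumann [17], [18] is the standard model of a strong explosion, and it has long been asked whether its front stays spherical. Vishniac [19] found an overstability in a thin-shell model, with a growth rate that increases without bound with the angular wave number. The computations of Ryu and Vishniac [15] indicate that the true blast wave is unstable only for $\gamma$ below about $1.2$, and only in a bounded band of wave numbers. We prove that a short-wave cutoff exists for all $1<\gamma\le7$, and that there is a range of $\gamma$ with no non-radial instability at all.

The gas obeys
$$D_t\rho+\rho\operatorname{div}u=0,\qquad \rho D_tu+\nabla p=0,\qquad D_tS=0,\qquad S=\log(p/\rho^\gamma),\tag{1.1}$$
where $D_t=\partial_t+u\cdot\nabla$. Ahead of the shock, $u=0$, $p=0$ and $\rho=r^{-\omega}$ with $r$ the distance to the origin. The classical case is $\omega=0$. Put
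$$k=\frac{\gamma-1}{\gamma+1},\qquad \nu=\frac{3-\omega}{2},\qquad m=3-\gamma\omega .$$
Just behind a front with unit normal $\mathbf n$ and normal speed $c_n$, the Rankine–Hugoniot conditions give
$$\rho=r^{-\omega}/k,\qquad u=(1-k)c_n\mathbf n,\qquad p=(1-k)r^{-\omega}c_n^2.\tag{1.2}$$
We call $(\gamma,\omega)$ *admissible* if
$$\gamma>1,\qquad \omega\le 3-4k=\frac{7-\gamma}{\gamma+1},\qquad m+\gamma k>0.\tag{1.3}$$
The second condition says that the blast wave has no central cavity. The third follows from it when $\gamma>3/2$. For $\omega=0$, (1.3) means $1<\gamma\le7$.

The shock radius is $R=\mathrm{const}\cdot t^{2/(5-\omega)}$. Set $\tau=\log R$, $x=\log(r/R)\le0$ and $H=\dot R/R$. The blast wave has the form
$$\rho=R^{-\omega}\bar\rho(x),\quad u=HrV(x)e_r,\quad \gamma p/\rho=H^2r^2Z(x),\quad \partial_rp=\rho H^2rG(x).$$
A prime denotes $\partial_x$, and we write
$$W=1-V,\quad \alpha=2V-1-\nu,\quad g=\frac GZ,\quad h=2+\frac{m}{\gamma W},\quad w=\frac{\bar\rho\, e^{5x}}{\bar\rho(0)}.$$

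Let $\mathcal Y$ be a spherical harmonic of degree $\ell\ge1$, and let $L=\ell(\ell+1)$. We perturb the front to $r=R(1+\chi(\tau)\mathcal Y)$, and we perturb $u,p,S$ by
$$Hr(v\mathcal Ye_r+\psi\nabla_{\mathbb S^2}\mathcal Y),\qquad \rho H^2r^2P\mathcal Y,\qquad \sigma\mathcal Y.\tag{1.4}$$
With $D=\partial_\tau-W\partial_x$, the linearized equations for $U=(v,\psi,P,\sigma)$ in $x<0$ are
$$\begin{aligned}
(D+\alpha+V')v+P'+hP+G\sigma/\gamma&=0,\\
(D+\alpha)\psi+P&=0,\\
D(P/Z)+v'+(3+g)v-L\psi&=0,\\
D\sigma-mv/W&=0.
\end{aligned}\tag{1.5}$$
On $x=0$, with $\dot\chi=d\chi/d\tau$,
$$\begin{aligned}
v&=(1-k)\big(\dot\chi-(\nu-2k)\chi\big), &\psi&=-(1-k)\chi,\\
P&=(1-k)\big(2k\dot\chi-(1-k)(\nu+2k)\chi\big), &\sigma&=2\dot\chi+(4\nu-4+2\nu/k)\chi .
\end{aligned}\tag{1.6}$$
These are derived in the appendix. Let $\mathcal H_\ell$ be the space of states $\mathbf U=(U,\chi)$ with
$$\|\mathbf U\|^2=\int_{-\infty}^0\big(|v|^2+L|\psi|^2+|P|^2/Z+|\sigma|^2\big)w\,dx+L|\chi|^2<\infty.$$
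This measures the energy of the perturbation relative to the constant energy of the explosion.

We write (1.5)–(1.6) as $\partial_\tau\mathbf U=A_\ell\mathbf U$. The domain of $A_\ell$ consists of the states with $U\in H^1_{\rm loc}(-\infty,0]$ that satisfy (1.6) for some number $\dot\chi$ and have $A_\ell\mathbf U\in\mathcal H_\ell$. No other condition is imposed at the centre. Lemma 2.2 defines an explicit number $\varepsilon_*=\varepsilon_*(\gamma,\omega)>0$, which equals $1/\gamma$ when $\omega=0$.

Our results are as follows.

**Theorem 1.1.** *Let $(\gamma,\omega)$ be admissible and $0<\varepsilon<\varepsilon_*$. Each $A_\ell$ generates a $C_0$-semigroup, and the following hold.*

(i) *The operators $A_\ell$, $\ell\ge1$, have altogether only finitely many spectral points in $\operatorname{Re}\lambda\ge-\varepsilon$. These are eigenvalues of finite algebraic multiplicity. In particular, there are none for $\ell\ge\ell_0(\gamma,\omega,\varepsilon)$.*

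(ii) *Suppose that none of them lies on $\operatorname{Re}\lambda=-\varepsilon$, and let $\Pi_\ell$ be their Riesz projection. Then, with $C$ independent of $\ell$,*
$$\|e^{\tau A_\ell}(1-\Pi_\ell)\mathbf U\|\le Ce^{-\varepsilon\tau}\ell^2\sum_{i=0}^4\|A_\ell^i\mathbf U\|,\qquad \tau\ge0,\quad \mathbf U\in D(A_\ell^4).\tag{1.7}$$

**Theorem 1.2.** *Let $\gamma_*\ge5/3$ and $\omega_*=(7-\gamma_*)/(\gamma_*+1)$. If $(\gamma,\omega)$ is admissible and close enough to $(\gamma_*,\omega_*)$, then no $A_\ell$, $\ell\ge1$, has spectrum in $\operatorname{Re}\lambda\ge0$. Hence (1.7) holds with $\Pi_\ell=0$ for all $\ell\ge1$ and some $\varepsilon>0$.*

**Remark 1.1.** Theorem 1.2 covers the uniform medium with $7-\delta_0<\gamma\le7$, and the monatomic gas $\gamma=5/3$ with $2-\delta_0<\omega\le2$, for some $\delta_0>0$.

**Remark 1.2.** The stability problem is not closed completely. For $\omega=0$ and $\gamma=7/5$ or $5/3$, Theorem 1.1 reduces it to locating the zeros of finitely many holomorphic functions in a bounded set, and we do not locate them. The numbers $\ell_0$ and $\delta_0$ are not computed. The results are linear, and radial perturbations are not considered.

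**Remark 1.3.** The velocity components $Hr\,v_T\,e_r\times\nabla_{\mathbb S^2}\mathcal Y$, omitted in (1.4), decouple. They satisfy $(D+\alpha)v_T=0$ and $v_T|_{x=0}=0$. By (2.4) below,
$$\frac{d}{d\tau}\int|v_T|^2w\,dx=-2\int V|v_T|^2w\,dx.$$
Since $V\ge1/\gamma$, they decay at least like $e^{-\tau/\gamma}$. For $\omega=0$ and $\gamma<7$ one has $V\to1/\gamma$ at the centre, so the threshold $1/\gamma$ cannot be improved for the full linearized flow.

We now describe the closest earlier work. The non-radial eigenvalue problem was studied numerically in [15], [16] and by Kushnir, Waxman and Shvarts [11]. Linear stability under radial perturbations is shown in [4]. For blast waves with a cavity, Goodman [8] found growth rates of order $\ell^{1/2}$, so the exclusion of cavities in (1.3) is not merely technical.

On the curve $\omega=3-4k$ the blast wave is Primakoff's explicit power-law solution. Its normal modes were analysed by Bernstein and Book [1] and by Gaffet [6]. We need a statement for all $\ell$ and prove one in Lemma 5.1, without claiming it as new. Recent rigorous stability theorems for other self-similar flows, such as [2] and [9], concern radial perturbations. We know of no earlier proof of a short-wave cutoff, or of non-radial stability, for a Sedov–Taylor solution off the Primakoff curve.

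There are three difficulties in the proof.

- A shock moving into a gas of zero pressure violates Majda's uniform stability condition [14]. Its Lopatinskii determinant contains the factor $(\lambda^2+kL)^{1/2}$, which vanishes at glancing frequencies.
- A corrugated front injects vorticity and entropy, so the boundary flux of the usual energy has no sign.
- The density and the sound speed are singular at the centre.

We remove the vorticity and entropy from the acoustic equations by two steps of the classical block diagonalization [20], carried out uniformly up to the centre. The remaining system is that of a potential flow, and we apply two multipliers to it. The first comes from the dilation symmetry and excludes the hyperbolic frequencies. The second controls the remaining frequencies, because $Z-W^2$ is smallest at the shock. A trace inequality then absorbs the lower-order terms on the front.

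Multipliers adapted to a self-similar shock, combined with a Hardy-type inequality on the front, were used for potential flow by Li, Witt and Yin [12], [13]. Steps 4 and 5 of §4 are an estimate of that kind.

In §2 we collect the properties of the background solution. In §3 we reduce the spectral problem to a holomorphic function and derive the basic energy identity. §4 contains the high-frequency estimate, and §5 treats parameters near the Primakoff curve. The theorems are proved in §6.

We use the following conventions.

- $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.
- Constants are independent of $x,\lambda,\ell$ unless stated otherwise, and are uniform on compact sets of admissible parameters.
- Integrals in $x$ are taken over $(-\infty,0)$.

## §2. Analysis of the self-similar background solution

For the background flow, (1.1) gives
$$W\frac{\bar\rho'}{\bar\rho}=3V+V'-\omega,\qquad G=V(\nu+W)+WV',\qquad Wg=3V+V'-\frac3\gamma,\tag{2.1}$$
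and $\partial_xS=-m/W$. By (1.2), at $x=0$ we have $V=1-k$, $W=k$ and $Z=k(1+k)$. Sedov's energy integral [17] is
$$\frac1Z=\frac{2(\gamma V-1)}{\gamma(\gamma-1)WV^2}.\tag{2.2}$$
Set $s=1-W^2/Z$. Eliminating $G$ from (2.1) gives
$$V'=\mathcal S(V):=\frac{(V-1/\gamma)\big(2(1+\nu)-(3\gamma-1)V\big)}{(\gamma-1)Vs}.\tag{2.3}$$

**Lemma 2.1.** *Let $(\gamma,\omega)$ be admissible, so that $\nu\ge2k$.*

(i) *For $1/\gamma\le V\le1-k$ one has $sZ=Z-W^2\ge k$ and $\frac12\le s\le1$.*

(ii) *If $\nu=2k$, then $V\equiv1-k$. If $\nu>2k$, then $V$ increases from $1/\gamma$ to $1-k$ and converges exponentially as $x\to-\infty$. In both cases $V'(0)=(1-k)(\nu-2k)$.*

(iii) *The quantities $1/W$, $1/Z$, $V'$, $G$, $g$, $h$ are smooth functions of $(V,\gamma,\omega)$. Moreover, $G>0$ and $\partial_x^i(1/Z)=O(1/Z)$ for each $i$.*

(iv) *One has*
$$\frac{w'}w=h+3+g,\qquad (Ww)'=2(\nu+W)w,\qquad (WZw)'=(\gamma-1)(3V+V')Zw.\tag{2.4}$$

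**Proof.** The function $V^2/(\gamma V-1)$ decreases on $(1/\gamma,2/\gamma)$, and $1-k<2/\gamma$. Hence $Z/W\ge1+k$. Since $k\le W\le 2k/(1+k)<1$, we get
$$Z-W^2\ge W(1+k-W)\ge k,\qquad \frac{W^2}Z\le\frac{2k}{(1+k)^2}\le\frac12 .$$

The last factor in the numerator of (2.3) decreases in $V$ and equals $2(\nu-2k)$ at $V=1-k$. This gives (ii).

Both $1/Z$ and $\mathcal S$ vanish at $V=1/\gamma$, and the zero of $1/Z$ is simple. This gives (iii).

Finally, (iv) follows from (2.1), because $Zw$ is a constant multiple of $\bar pe^{3x}$, where the pressure profile $\bar p$ satisfies $\bar p'/\bar p=\gamma g$. ∎

The transport of vorticity and entropy will be governed by the matrix
$$B(V,f)=\begin{pmatrix}V&WV(\nu+W)/\gamma\\-mf/W^2&\nu+W\end{pmatrix},\qquad \frac1\gamma\le V\le1-k,\quad0\le f\le1.$$

**Lemma 2.2.** *Let $\varepsilon_*$ be the least real part of an eigenvalue of these matrices. Then $0<\varepsilon_*\le(1+\nu)/2$, and $\varepsilon_*$ is continuous in $(\gamma,\omega)$. If $\omega=0$, then $\varepsilon_*=1/\gamma$.*

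**Proof.** The trace is $1+\nu$. The determinant is $V(\nu+W)\big(1+fm/(\gamma W)\big)$, which is positive by (1.3) and $W\ge k$. Continuity follows by compactness.

If $\omega=0$, then $m>0$. The eigenvalues then either lie in $[V,\nu+W]$ or have real part $5/4$. The value $1/\gamma$ is attained at $V=1/\gamma$, $f=0$. ∎

## §3. Reformulation of the linearized problem

Write
$$(\lambda-A_\ell)\mathbf U=\mathbf F=(F_v,F_\psi,F_P,F_\sigma,F_\chi).\tag{3.1}$$
This is (1.5) with $D=\lambda-W\partial_x$ and right-hand sides $F_v,F_\psi,F_P/Z,F_\sigma$, together with (1.6) for $\dot\chi=\lambda\chi-F_\chi$. Since $s\ge\frac12$, the system can be solved for $U'$, and the resulting coefficients are bounded in $x$ and converge exponentially as $x\to-\infty$. We put
$$\Lambda=\lambda+\tfrac12(1+\nu).$$

In the limiting system $V'=0$ and $G=V(\nu+W)$. Look for solutions with $\sqrt w\,U=e^{\zeta x}U_0$, and set
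$$\Omega=\lambda+\nu+W-W\zeta,\qquad \Gamma=\Omega(\Omega+\alpha)=(\Lambda-W\zeta)^2-\frac{\alpha^2}4,$$
$$N=\frac{Gm}{\gamma W},\qquad g_1=\frac{3+g-h}2.$$
The operators $D$, $\partial_x+3+g$ and $\partial_x+h$ become $\Omega$, $\zeta+g_1$ and $\zeta-g_1$. So the characteristic equation is
$$(\Gamma+N)(\Gamma/Z+L)=\Gamma(\zeta^2-g_1^2).\tag{3.2}$$

**Lemma 3.1.** *For $\operatorname{Re}\lambda>-\varepsilon_*$, equation (3.2) has one root with $\operatorname{Re}\zeta<0$ and three roots with $\operatorname{Re}\zeta>0$.*

**Proof.** Replace $N$ by $fN$ with $0\le f\le1$. The equation remains a quartic with leading coefficient $-sW^2\ne0$. Suppose that it has a root $\zeta\in i\mathbb R$.

If $\Gamma$ is not real, then
$$\frac1Z+\frac L\Gamma+\frac{|\zeta|^2+g_1^2}{\Gamma+fN}=0,\tag{3.3}$$
which is impossible because the imaginary part of the left side is nonzero.

If $\Gamma$ is real, then so is $\Lambda-W\zeta$, because $\operatorname{Re}\Lambda>0$. Hence
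$$\Gamma=\det(\operatorname{Re}\lambda+B(V,0))>0,\qquad \Gamma+fN=\det(\operatorname{Re}\lambda+B(V,f))>0,$$
and (3.3) is again impossible.

It therefore suffices to count the roots for $f=0$, $\lambda=0$. The equation is then $\Gamma\,(\Gamma/Z+L+g_1^2-\zeta^2)=0$. The first factor has two positive roots. The second is a quadratic with leading coefficient $-s$ that is positive at $\zeta=0$, so it has one root of each sign. ∎

**Lemma 3.2.** *If $\mathbf U\in D(A_\ell)$, then $U,U'\in L^2(w\,dx)$. There is a holomorphic function $\Delta_\ell$ on $\operatorname{Re}\lambda>-\varepsilon_*$ whose zeros are eigenvalues of $A_\ell$, while all other points of this half-plane belong to the resolvent set. If $\Delta_\ell\not\equiv0$, the resolvent is meromorphic there, with polar parts of finite rank.*

**Proof.** We use standard facts on linear systems whose coefficients converge exponentially to a hyperbolic matrix [3], [7]. Apply them to the system for $\sqrt w\,U$, and let $\zeta$ be the root with negative real part.

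There is an exponential dichotomy on $(-\infty,0]$, locally holomorphic in $\lambda$. Every right-hand side in $L^2$ has a solution in $L^2$. The homogeneous solutions in $L^2$ form a three-dimensional space, whose values at $x=0$ are the kernel of a holomorphic covector $l(\lambda)\neq0$. Every other homogeneous solution is asymptotic to a nonzero multiple of $e^{\zeta x}U_0$, where $U_0$ is the eigenvector.

The components $v,\psi$ of $U_0$ cannot both vanish. Otherwise the second equation of (1.5) would give $P=0$, and the first would give $\sigma=0$. So the growing solution has infinite energy. Hence a solution of (3.1) has finite energy exactly when $U\in L^2(w\,dx)$, and then $U'\in L^2(w\,dx)$ by the equations.

Let $\Delta_\ell(\lambda)$ be $l(\lambda)$ applied to the vector (1.6) with $\chi=1$, $\dot\chi=\lambda$. Solving (3.1) amounts to matching the four conditions (1.6) by choosing $\chi$ and a homogeneous $L^2$ solution. This is a $4\times4$ linear system whose determinant is a nonvanishing multiple of $\Delta_\ell$. The assertions follow. ∎

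For a constant $\theta>0$ put
$$E_\theta=|v|^2+L|\psi|^2+|P|^2/Z+\theta|\sigma|^2,$$
$$K_\theta=(V+V')|v|^2+VL|\psi|^2+\frac{\gamma-1}2(3V+V')\frac{|P|^2}Z+\theta(\nu+W)|\sigma|^2+\Big(\frac G\gamma-\frac{\theta m}W\Big)\operatorname{Re}\sigma\bar v .$$

**Lemma 3.3.** *Solutions of (3.1) satisfy*
$$\int(\operatorname{Re}\lambda\,E_\theta+K_\theta)w\,dx=\Big[\frac k2E_\theta-\operatorname{Re}P\bar v\Big]_{x=0}+\operatorname{Re}\int\Big(F_v\bar v+LF_\psi\bar\psi+\frac{F_P\bar P}Z+\theta F_\sigma\bar\sigma\Big)w\,dx.\tag{3.4}$$
*Moreover, $A_\ell$ generates a $C_0$-semigroup.*

**Proof.** Multiply the four equations by $w\bar v$, $wL\bar\psi$, $w\bar P$, $w\theta\bar\sigma$. Take real parts and integrate by parts, using (2.4) and $\alpha+\nu+W=V$. By Lemma 3.2 there is no contribution from $x=-\infty$. This gives (3.4).

By (1.6), the boundary term is a quadratic form in $(\dot\chi,\chi)$. The coefficient of $|\dot\chi|^2$ is
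$$2k\theta-\frac{k(1-k)^2(3-k)}{2(1+k)},$$
which is negative for small $\theta$. It absorbs the cross terms and the term $L\operatorname{Re}\dot\chi\bar\chi$. Hence $A_\ell-C_\ell$ is dissipative in an equivalent norm, for some constant $C_\ell$. Thus $\Delta_\ell(\lambda)\ne0$ for large real $\lambda$, and the Lumer–Phillips theorem [5] applies. ∎

## §4. A weighted energy estimate at high frequency

Set $\kappa=(|\lambda|^2+L)^{1/2}$.

**Theorem 4.1.** *Let $\mathcal K$ be a compact set of admissible parameters, and let $0<\varepsilon<\min_{\mathcal K}\varepsilon_*$. There are $\kappa_0$ and $C$ such that, for $(\gamma,\omega)\in\mathcal K$, $\ell\ge1$, $\operatorname{Re}\lambda\ge-\varepsilon$ and $\kappa\ge\kappa_0$, every solution of (3.1) satisfies*
$$\|\mathbf U\|\le C\kappa^2\|\mathbf F\|.\tag{4.1}$$

**Proof.** We choose a small $\eta>0$ and then take $\kappa_0$ large depending on $\eta$. In Steps 1–5 we assume $\operatorname{Re}\lambda\le\eta\kappa$, and the constants there do not depend on $\eta$. Write $\Lambda=\xi+i\beta$. Then
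$$1\lesssim\xi\le2\eta\kappa,\qquad \kappa^{-1}\le\eta,\qquad |W^2L-\lambda^2|\asymp W^2L+\beta^2\asymp\kappa^2.\tag{4.2}$$

**Step 1. Acoustic and vortical variables.** Let $b=\exp\int_0^xh$ and $n=w/b^2$. In Steps 1–5 we multiply $U$ and the first four components of $\mathbf F$ by $b$ and keep their names. Norms of functions of $x$ are then taken in $L^2(n\,dx)$. We write
$$|F|^2=|F_v|^2+L|F_\psi|^2+|F_P|^2/Z+|F_\sigma|^2 .$$

The numbers $\mu_+=\lambda+\alpha+Wh=\lambda+1-\nu+m/\gamma$ and $\mu_-=\lambda+3-3/\gamma$ do not depend on $x$. They have the form $\mu_\pm=\Lambda\pm\delta$ with a real constant $\delta$. With $j=v-WP/Z$, and by (2.1), the equations become
$$\begin{aligned}
(P-Wv)'&=-\mu_+v-G\sigma/\gamma+F_v, & W\psi'&=\mu_+\psi+P-F_\psi,\\
(nj)'&=n(L\psi-\mu_-P/Z+F_P/Z), & W\sigma'&=(\lambda+Wh)\sigma-mv/W-F_\sigma .
\end{aligned}$$
Define
$$a=Wv-P-\mu_+\psi,\qquad \hat v(\psi,j)=s^{-1}(j-\mu_+W\psi/Z).$$
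For $F=0$ one has $a=W(v-\psi')$, so $a$ measures the vorticity. We have
$$v=\hat v-\frac{Wa}{sZ},\qquad P=W\hat v-\mu_+\psi-\frac as,\tag{4.3}$$
and hence
$$\begin{aligned}
\psi'&=\hat v-\frac a{sW}-\frac{F_\psi}W,\\
(nj)'&=n\Big[\Big(L+\frac{\mu_+\mu_-}Z\Big)\psi-\frac{\mu_-W}Z\hat v+\frac{\mu_-a}{sZ}+\frac{F_P}Z\Big],\\
Wa'&=\mu_+a+\frac{WG}\gamma\sigma-WF_v+\mu_+F_\psi .
\end{aligned}\tag{4.4}$$

Introduce the local frequency $q=(L+|\lambda|^2/Z)^{1/2}$. It satisfies $1\le q\lesssim\kappa$ and $\kappa^2/Z\lesssim q^2$. Put $X=(q\psi,j)^T$ and $Y=(a,\sigma)^T$. Then $\hat v=O(|X|)$, and
$$X'=MX+\mathbf d\,a+O(q|F|),\qquad Y'=\Big(\frac\lambda W+M_1\Big)Y-\frac{m\hat v}{W^2}\binom01+O(\kappa|F|).\tag{4.5}$$
Here $M=M_0+O(1)$ and $\mathbf d=\mathbf d_0+O(1)$, with
$$M_0=\frac1s\begin{pmatrix}-\lambda W/Z&q\\(sL+\lambda^2/Z)/q&-\lambda W/Z\end{pmatrix},\qquad \mathbf d_0=\frac1s\binom{-q/W}{\lambda/Z}.$$
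By Lemma 2.1(iii), $M$ and $\mathbf d$ are $O(q)$ and $M_1$ is $O(1)$, together with their first two $x$-derivatives.

Let $\mathcal N=\|X\|+\|Y\|+\kappa|\chi|$. This is finite by Lemma 3.2, and $\|\mathbf U\|\lesssim\mathcal N$ by (4.3). So it suffices to derive a contradiction from
$$\kappa^2\|\mathbf F\|<\mathcal N.\tag{4.6}$$

**Step 2. Elimination of the coupling.** One computes
$$\det(\lambda/W-M_0)=(\lambda^2/W^2-L)/s .$$
By (4.2), the matrix $\mathcal R=(\lambda/W-M)^{-1}$ and its first two derivatives are $O(\kappa^{-1})$. Define
$$T_0=-\mathcal R\,(\mathbf d,\ 0),\qquad T_1=-\mathcal R(T_0'+T_0M_1),\qquad \tilde X=X+(T_0+T_1)Y,$$
where $(\mathbf d,\ 0)$ is the matrix with columns $\mathbf d$ and $0$. Then $T_0=O(q/\kappa)$ and $T_1,T_1'=O(q/\kappa^2)$. Since $T_0$ annihilates $\binom01$, (4.5) gives
$$\tilde X'=M\tilde X+(T_1'+T_1M_1)Y-\frac{m\hat v}{W^2}T_1\binom01+O(q|F|).$$
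By (4.6), therefore,
$$\tilde X'=M\tilde X+q\mathbf r,\qquad \mathbf r=(r_1,r_2)^T,\qquad \|\mathbf r\|\lesssim\kappa^{-2}\mathcal N.\tag{4.7}$$
The factor $q$ in the remainder is what keeps the estimates uniform at the centre.

Direct substitution shows that $(\lambda/W-M_0)(q\lambda,WL)^T=(W^2L-\lambda^2)\mathbf d_0$. Hence
$$\tilde X=X-\frac a{W^2L-\lambda^2}\binom{q\lambda}{WL}+O(\kappa^{-1}|Y|).\tag{4.8}$$

**Step 3. Estimate of $Y$.** By (4.3) and (4.8),
$$v=\frac{WL}{W^2L-\lambda^2}\,a+O(|\tilde X|+\kappa^{-1}|Y|)=\frac fW\,a+O(|\tilde X|+\eta|Y|),\qquad f=\frac{W^2L}{W^2L+\beta^2}.$$
Here $0\le f\le1$ and $f'=O(V')$. By (2.4), $Wn'/(2n)=\nu+W-Wh+V'/2$. So $\tilde Y=\sqrt n\,Y$ satisfies
$$W\tilde Y'=\big(\lambda+B(V,f)+O(V'+\eta)\big)\tilde Y+\sqrt n\,O(|\tilde X|+\kappa|F|).$$

Since $\varepsilon<\varepsilon_*$, there is a positive definite matrix $\mathcal P(V,f)$, smooth in its arguments, with
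$$\mathcal P(B-\varepsilon)+(B-\varepsilon)^T\mathcal P=I.$$
For small $\eta$, the function $\mathcal E=\tilde Y^*\mathcal P\tilde Y$ then obeys
$$\mathcal E'\ge(c-CV')\mathcal E-Cn(|\tilde X|^2+\kappa^2|F|^2),\qquad c>0.$$
Multiply by the bounded factor $e^{CV}$ and integrate. This gives $\|Y\|\lesssim|Y(0)|+\|\tilde X\|+\kappa\|\mathbf F\|$. By (1.6), $|Y(0)|\lesssim\kappa|\chi|+|F_\chi|$. Using (4.6), we conclude that
$$\mathcal N\lesssim\|\tilde X\|+\kappa|\chi|.\tag{4.9}$$

**Step 4. The first multiplier.** Write $\tilde X=(q\varphi,J)^T$, and from now on let $\hat v=\hat v(\varphi,J)$. Then $J=s\hat v+\mu_+W\varphi/Z$, and (4.7) reads
$$\varphi'=\hat v+r_1,\qquad (nJ)'=n\Big[\Big(L+\frac{\mu_+\mu_-}Z\Big)\varphi-\frac{\mu_-W}Z\hat v+qr_2\Big].$$
Let $Q=J(0)\overline{\varphi(0)}$. Integrating $(nJ\bar\varphi)'$ gives
$$Q=\int\Big[s|\hat v|^2+\Big(L+\frac{\Lambda^2-\delta^2}Z\Big)|\varphi|^2+\frac{2W}Z\big(i\Lambda\operatorname{Im}\varphi\bar{\hat v}+\delta\operatorname{Re}\varphi\bar{\hat v}\big)\Big]n\,dx+O(\kappa^{-2}\mathcal N^2).\tag{4.10}$$
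Multiply by $\bar\Lambda$ and take the real part. The integrand becomes
$$\xi\Big[s|\hat v|^2+\Big(L+\frac{|\Lambda|^2-\delta^2}Z\Big)|\varphi|^2+\frac{2\delta W}Z\operatorname{Re}\varphi\bar{\hat v}\Big].$$
Since $1/Z\lesssim q^2/\kappa^2$, the terms containing $\delta$ are absorbed for large $\kappa$. Hence, with $c>0$,
$$c\,\xi\|\tilde X\|^2\le\operatorname{Re}(\bar\Lambda Q)+C\kappa^{-1}\mathcal N^2.\tag{4.11}$$

We now compute $Q$. Put $\chi_1=(1-k)\chi$ and $e_0=|\chi|+|F_\chi|$. By (1.6), at $x=0$,
$$\psi=-\chi_1,\qquad a=(1-k)\lambda\chi_1+O(e_0),\qquad j=\lambda\chi_1/\gamma+O(e_0).$$
Since $q(0)\asymp\kappa$, (4.8) gives
$$\varphi(0)=-k\chi_1\frac{kL-\lambda^2}{k^2L-\lambda^2}+O(e_0/\kappa),\qquad J(0)=-\frac{\lambda\chi_1}\gamma\,\frac{kL+\lambda^2}{k^2L-\lambda^2}+O(e_0).\tag{4.12}$$
In particular $Q=O(\kappa e_0^2)$. Then (4.6), (4.9) and (4.11) imply $\mathcal N\lesssim\kappa|\chi|$. It follows that $\chi\ne0$, $|F_\chi|\lesssim|\chi|/\kappa$ and $|\varphi(0)|\asymp|\chi|$.

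Normalize the solution by $|\varphi(0)|=1$, so that $\mathcal N\lesssim\kappa$. Replacing $\lambda$ by $i\beta$ in the quotient $J(0)/\varphi(0)$ costs $O(\xi)$. Thus
$$Q=\frac{i\beta y}{\gamma k(kL+\beta^2)}+O(\xi),\qquad y=kL-\beta^2.\tag{4.13}$$
Inserting this into (4.11), we obtain
$$c\,\xi\|\tilde X\|^2\le\frac{\beta^2y}{\gamma k(kL+\beta^2)}+C\xi\kappa.\tag{4.14}$$
If $y<0$, then $\beta^2/(kL+\beta^2)\ge\frac12$. So (4.14) forces
$$y\ge-C\xi\kappa.\tag{4.15}$$
For small $\eta$ this gives $L\asymp\kappa^2$, and therefore $\|\varphi\|\lesssim\kappa^{-1}\|\tilde X\|$.

**Step 5. The second multiplier and the trace on the front.** Take the real part of (4.10) itself. With $z=\hat v+i\beta W\varphi/(sZ)$, its integrand is
$$s|z|^2+\Big(L-\frac{\beta^2}{sZ}+\frac{\xi^2-\delta^2}Z\Big)|\varphi|^2+\frac{2\delta W}Z\operatorname{Re}\varphi\bar z .$$
By Lemma 2.1(i), $L-\beta^2/(sZ)\ge y/k$ for all $x$. By (4.13), $\operatorname{Re}Q=O(\xi)$. Hence
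$$\tfrac14\|z\|^2+(y/k-C)\|\varphi\|^2\le C\xi.\tag{4.16}$$

We claim that
$$\|\varphi\|^2\lesssim\kappa^{-1},\qquad\|z\|^2\lesssim\xi.\tag{4.17}$$
If $y>\xi\kappa$, both bounds follow from (4.16). If $y\le\xi\kappa$, then (4.14) gives $\|\tilde X\|^2\lesssim\kappa$, which yields the first bound. The second then follows from (4.15) and (4.16).

Since $\operatorname{Re}\bar\varphi\hat v=\operatorname{Re}\bar\varphi z$, $n'/n=O(1)$ and $\|r_1\|\lesssim\kappa^{-1}$, we arrive at
$$1=|\varphi(0)|^2=\int(n|\varphi|^2)'dx\lesssim\|\varphi\|^2+\|\varphi\|(\|z\|+\|r_1\|)\lesssim\kappa^{-1}+(\xi/\kappa)^{1/2}\lesssim\eta^{1/2}.$$
This is false for small $\eta$. We fix such an $\eta$. Then (4.6) cannot hold, and (4.1) is proved for $\operatorname{Re}\lambda\le\eta\kappa$.

**Step 6. The region $\operatorname{Re}\lambda\ge\eta\kappa$.** We return to the original unknowns, and constants may now depend on $\eta$. From (3.4) with $\theta=1$,
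$$I:=\Big(\int E_1w\,dx\Big)^{1/2}\lesssim\kappa^{1/2}|\chi|+\|\mathbf F\|.\tag{4.18}$$
Let
$$\zeta=-\lambda-\Big(\frac{1+k}k(\lambda^2+kL)\Big)^{1/2},\qquad \Omega=\lambda-k\zeta,$$
where the square root has positive real part. Then $\operatorname{Re}\zeta\le-\eta\kappa$ and $\Omega^2=k(1+k)(\zeta^2-L)$.

Multiply the first three equations of (3.1) by $-\zeta e^{-\zeta x}$, $Le^{-\zeta x}$ and $\Omega e^{-\zeta x}$. Add them and integrate by parts. The principal terms cancel when their coefficients are frozen at $x=0$. So the remaining integrand is
$$O\big(e^{-\eta\kappa|x|}\big[(\kappa+\kappa^2|x|)|U|+\kappa|F|\big]\big),$$
where $|U|^2=|v|^2+L|\psi|^2+|P|^2+|\sigma|^2$. Since $w^{-1}$ and $Z$ are $O(e^{C|x|})$, its integral is $O(\kappa^{1/2}(I+\|\mathbf F\|))$.

By (1.6), the boundary term is
$$\Big[\Omega\Big(v-\frac P{1+k}\Big)-\zeta(P-kv)-kL\psi\Big]_{x=0}=\frac k\gamma(\zeta^2-\lambda^2)\chi+O(\kappa|\chi|+\kappa|F_\chi|).$$
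We have $|\zeta-\lambda|\ge2\operatorname{Re}\lambda$. Also $|\lambda^2+kL|\ge(\operatorname{Re}\lambda)^2$, so $|\zeta+\lambda|\ge\operatorname{Re}\lambda$. With (4.18), it follows that
$$\kappa^2|\chi|\lesssim\kappa|\chi|+\kappa\|\mathbf F\|.$$
For large $\kappa$ this gives $\|\mathbf U\|\lesssim\|\mathbf F\|$, and the proof is complete. ∎

## §5. Blast waves near the Primakoff solution

In this section the reference parameters satisfy $\gamma\ge5/3$ and $\omega=3-4k$. Thus $k\ge\frac14$ and $\nu=2k$. They are admissible, because
$$-\frac45\le\frac m{\gamma k}=4-\frac6{1+k}<1.\tag{5.1}$$

**Lemma 5.1.** *For these parameters and $\ell\ge1$, $A_\ell$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$.*

**Proof.** The coefficients are constant:
$$W=k,\quad Z=k(1+k),\quad G=3k(1-k),\quad\alpha=1-4k,\quad g=g_1=3/\gamma,\quad w=e^{6x}.$$
Suppose that $\lambda$ is an eigenvalue with $\operatorname{Re}\lambda\ge0$. Then $\chi\ne0$, since otherwise $U(0)=0$ and $U\equiv0$.

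Let $\zeta$ be the root of (3.2) with $\operatorname{Re}\zeta<0$. Then $\Omega=\lambda+3k-k\zeta$ satisfies $\operatorname{Re}\Omega>3k$ and $\operatorname{Re}(\Omega+\alpha)>1-k$. Moreover $\Gamma+N\ne0$. Indeed, if $\Gamma$ is real, then so is $\Omega$, and $\Gamma+N>G+N=\det B(1-k,1)>0$.

Put $\Theta=(\zeta+g)/(\Gamma+N)$. Then (3.2) becomes
$$\frac L{\Omega+\alpha}=\Omega\Big(\Theta(\zeta-g)-\frac1Z\Big).\tag{5.2}$$
Add the equations (1.5) with the weights $-\Theta\Omega$, $L/(\Omega+\alpha)$, $1$ and $\Theta G/\gamma$. The result is $\Phi'=(\zeta-3)\Phi$, where
$$\Phi=v-\frac P{1+k}-\Theta\Omega(P-kv)-\frac{kL}{\Omega+\alpha}\psi-\frac{k\Theta G}\gamma\sigma .$$
Finite energy forces $\Phi(0)=0$.

Normalize $(1-k)\chi=1$. By (1.6), at $x=0$,
$$v=\lambda,\quad\psi=-1,\quad P=2k\lambda-4k(1-k),\quad G\sigma/\gamma=2kg(\lambda+4k).$$
Using (5.2), we obtain
$$\Phi(0)=\frac{(1-k)(\lambda+4k)-\Omega}{1+k}+k\Theta\big[\Omega(\zeta-g-\lambda+4-4k)-2kg(\lambda+4k)\big].$$
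Set
$$\Xi=(1-k)(\zeta+1)-\Omega=\zeta+1-4k-\lambda,\qquad \Omega_0=\frac{6k^2}{1+k}<3k.$$
We have $\lambda+4k=\Omega+k(\zeta+1)$, $3-g-2kg=\Omega_0$ and $2k^2g=(1-k)\Omega_0$. Therefore
$$\Phi(0)=k\,\Xi\Big(\frac1{1+k}+\Theta(\Omega-\Omega_0)\Big).$$

Since $k\ge\frac14$, we have $\operatorname{Re}\Xi<0$. So the last factor vanishes. Insert the resulting value of $\Theta$ into (5.2), and use $k(\zeta-g)+\Omega-\Omega_0=\lambda$. This gives
$$ZL=-\lambda\,\mathcal G(\Omega),\qquad \mathcal G(\Omega)=\frac{\Omega(\Omega+\alpha)}{\Omega-\Omega_0}=\Omega+\Omega_0+\alpha+\frac{\Omega_0(\Omega_0+\alpha)}{\Omega-\Omega_0}.$$
If $\Omega_0+\alpha\ge0$, then $\operatorname{Re}\mathcal G(\Omega)>0$. If $\Omega_0+\alpha<0$, then $\operatorname{Re}(\Omega-\Omega_0)^{-1}\le(3k-\Omega_0)^{-1}$ gives
$$\operatorname{Re}\mathcal G(\Omega)\ge\mathcal G(3k)=\frac{3k(1-k)}{3k-\Omega_0}>0 .$$
In both cases $\operatorname{Re}\lambda<0$, a contradiction. ∎

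The passage to nearby parameters is a singular perturbation. For $\nu>2k$, however close, $V$ still falls to $1/\gamma$ and $Z$ still tends to infinity at the centre. The next lemma prevents modes from concentrating in this inner region.

**Lemma 5.2.** *There are $\theta,c>0$ such that $K_\theta\ge cE_\theta$ on $x\le0$ for all admissible parameters close enough to the reference ones.*

**Proof.** Only the cross term of $K_\theta$ needs attention. Since $V'\ge0$, we have $(V+V')(\nu+W)\ge G$. So it suffices to show that
$$\Big|\frac G\gamma-\frac{\theta m}W\Big|<2\sqrt{\theta G}\qquad\text{for }\frac1\gamma\le V\le1-k,\tag{5.3}$$
where $G=V(\nu+W)+W\mathcal S(V)$. By continuity and compactness, it is enough to check (5.3) on this whole interval at the reference parameters.

There $k\le W\le2k$ and $(1-k)/2\le V\le1-k$. The interval has length $k/\gamma$, and $1/(Vs)\le2\gamma$. So (2.3) gives
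$$0\le\mathcal S(V)=\frac{1+2k}k\,\frac{(V-1/\gamma)(1-k-V)}{Vs}\le\frac{k(1+2k)}{2\gamma}\le\frac34k(1-k).$$
Hence $\frac32k(1-k)\le G\le\frac{19}4k(1-k)$.

Choose $\theta=4k(1-k)/\gamma^2$. Then $\varrho=\gamma^{-1}\sqrt{G/\theta}$ lies in $[0.6,1.1]$, and (5.3) reads
$$\Big|\varrho-\frac m{\gamma W\varrho}\Big|<2 .$$
We use (5.1). If $m\ge0$, the left side is at most $\max(\varrho,1/\varrho)<2$. If $m<0$, it is at most $\varrho+0.8/\varrho<2$. ∎

## §6. Proofs of Theorems 1.1 and 1.2

**Proof of Theorem 1.1.** The semigroup exists by Lemma 3.3. By Theorem 4.1, $\Delta_\ell$ has no zero with $\operatorname{Re}\lambda\ge-\varepsilon$ and $\kappa\ge\kappa_0$. This leaves finitely many $\ell$, each with a compact set of $\lambda$ inside the domain of the nonzero holomorphic function $\Delta_\ell$. Part (i) now follows from Lemma 3.2.

For (ii), replace $\mathbf U$ by $(1-\Pi_\ell)\mathbf U$. Only finitely many $\Pi_\ell$ are nonzero. On the range of $1-\Pi_\ell$ the resolvent is holomorphic near $\operatorname{Re}\lambda\ge-\varepsilon$. By Theorem 4.1, and by compactness for $\kappa\le\kappa_0$, its norm there is $O(\ell^2(1+|\lambda|)^2)$.

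With $c_0=1+\varepsilon$,
$$(\lambda-A_\ell)^{-1}\mathbf U=\sum_{i=0}^3\frac{(A_\ell+c_0)^i\mathbf U}{(\lambda+c_0)^{i+1}}+\frac{(\lambda-A_\ell)^{-1}(A_\ell+c_0)^4\mathbf U}{(\lambda+c_0)^4}.$$
Apply the Laplace inversion formula [5]. The sum contributes the terms $e^{-c_0\tau}\tau^i(A_\ell+c_0)^i\mathbf U/i!$. The last term decays like $|\lambda|^{-2}$, so its contour can be moved to $\operatorname{Re}\lambda=-\varepsilon$. This gives (1.7). ∎

**Proof of Theorem 1.2.** Suppose that admissible parameters $(\gamma_i,\omega_i)\to(\gamma_*,\omega_*)$ have eigenvalues $\lambda_i$ with $\operatorname{Re}\lambda_i\ge0$ and degrees $\ell_i\ge1$. Theorem 4.1 is uniform in the parameters, so $|\lambda_i|+\ell_i$ is bounded. After passing to a subsequence, $\ell_i=\ell$ and $\lambda_i\to\lambda$ with $\operatorname{Re}\lambda\ge0$.

Normalize the eigenfunctions by $\chi_i=1$. Their values at $x=0$ are given by (1.6), and they converge. By (3.4) and Lemma 5.2, their energies $\int E_\theta w\,dx$ are uniformly bounded.

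By continuous dependence in (2.3), the background profiles converge locally uniformly on $(-\infty,0]$ to the Primakoff profile. Hence the eigenfunctions converge locally uniformly to a solution of the limiting problem with $\chi=1$. By Fatou's lemma this solution has finite energy, which contradicts Lemma 5.1.

Finally, fix parameters for which there is no spectrum in $\operatorname{Re}\lambda\ge0$. By Theorem 1.1(i), there is then none in $\operatorname{Re}\lambda\ge-\varepsilon$ for some $\varepsilon>0$. So (1.7) holds with $\Pi_\ell=0$. ∎

## Appendix

**Derivation of (1.5).** Along the background flow, $D_t=HD$ on functions of $(\tau,x)$, and $D_t(Hr)=(V-1-\nu)H^2r$. Let $u_1,p_1,S_1$ denote the perturbations (1.4). The relative density perturbation is $\rho_1/\rho=(P/Z-\sigma/\gamma)\mathcal Y$. The linearized momentum equation is
$$D_tu_1+u_1\cdot\nabla u+\frac{\nabla p_1}\rho-\frac{\rho_1}\rho\,\frac{\nabla p}\rho=0.$$
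The radial and tangential eigenvalues of $\nabla u$ are $H(V+V')$ and $HV$. By (2.1), $2+\bar\rho'/\bar\rho-g=h$. The two components of the momentum equation therefore give the first two equations of (1.5).

The third is the linearization of $D_t\log p^{1/\gamma}+\operatorname{div}u=0$, using $\operatorname{div}u_1=H(v'+3v-L\psi)\mathcal Y$. The fourth is the linearization of $D_tS=0$, using $\partial_xS=-m/W$.

**Derivation of (1.6).** To first order, the perturbed front lies at $x=\chi\mathcal Y$. Its normal is $e_r-\chi\nabla_{\mathbb S^2}\mathcal Y$, and its normal speed is $\dot R(1+(\chi+\dot\chi)\mathcal Y)$. Linearizing (1.2) gives, at $x=0$,
$$v+(V+V')\chi=V(\chi+\dot\chi),\qquad\psi=-V\chi,$$
$$\gamma P/Z+\gamma g\chi=2(\chi+\dot\chi)-\omega\chi,\qquad\sigma-m\chi/k=2(\chi+\dot\chi)+(\gamma-1)\omega\chi .$$
Here $V'=(1-k)(\nu-2k)$, $Z/\gamma=k(1-k)$ and $\gamma g=\nu/k+1+\nu-2k$. Substituting these values yields (1.6).
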